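# A characterisation of the MSO₂-orderable classes of finite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumensath and Courcelle determined which graph classes excluding a minor have a linear order definable in monadic second-order logic with edge quantification and parameters. We give a combinatorial characterisation for *all* classes of finite graphs. It shows that modular counting and order-invariance never help to define an order. We also prove their conjecture on VR-equational classes.

## 1. Introduction

Graphs are finite and simple. MSO₂ is monadic second-order logic over $V(G)\cup E(G)$ with the incidence relation. A class is *orderable* if one MSO₂ formula $\varphi(x,y;\bar Z)$ defines a linear order on each of its members, for suitable set parameters $\bar Z$.

Let $\mathrm{Sep}(G,k)$ be the maximum number of components of $G-S$ with $|S|\le k$. A class has *property SEP* if this number is bounded by a function of $k$. Put $\exp_0(k)=k$ and $\exp_{h+1}(k)=2^{\exp_h(k)}$. A function is *elementary* if it is bounded by some $\exp_h$. Logarithms have base 2.

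### Previous results

Blumensath and Courcelle [BC] proved the following.

- Every orderable class has SEP with an elementary bound. The converse fails.
- A class excluding a minor is orderable if and only if it has SEP. This is their main theorem, Theorem 4.13.
- The bound $\mathrm{Sep}(G,k)\le 2^{c(k+1)}$ characterises orderability for complete multipartite graphs and for split graphs. It is sufficient for chordal graphs.
- Orderability is decidable for HR-equational classes.

They left the general characterisation open, even for cographs, and conjectured that SEP suffices for VR-equational classes. They also considered it likely that some class of structures is orderable with modular counting but not without it.

I know of no stronger results on MSO₂-orderability. The excluded-minor theorem is applied in [EFG]. Siebertz [S] recently obtained MSO-definable decompositions for bounded clique-width, in the logic without edge quantification.

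### New results

For $A\subseteq E(G)$, the *boundary* $\partial A$ is the set of vertices incident both with an edge in $A$ and with an edge outside $A$. A *packing* is a family $\mathcal A$ of disjoint nonempty edge sets, called *parts*.

A permutation $\pi$ of $\mathcal A$ is a *symmetry* if some permutation $\sigma$ of $V(G)$ fixes both ends of every edge outside $\bigcup\mathcal A$ and satisfies $\sigma(\partial A)=\partial(\pi A)$ for all $A\in\mathcal A$. The interiors of the parts are ignored. Let $\mathrm{sym}(\mathcal A)$ be the number of symmetries.

We say that $G$ has **SYM($g$)** if it has at most $g(0)$ isolated vertices and every packing satisfies
$$\log \mathrm{sym}(\mathcal A)\le\sum_{A\in\mathcal A}g(|\partial A|).$$

**Theorem 1.** *For every class $\mathcal C$ of graphs, the following are equivalent.*

1. *$\mathcal C$ is orderable.*
2. *$\mathcal C$ is orderable in MSO₂ with modular counting.*
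3. *$\mathcal C$ is orderable in order-invariant MSO₂.*
4. *There is an elementary $g$ such that every graph in $\mathcal C$ has SYM($g$).*

In (3), the formula may use an auxiliary linear order on $V(G)\cup E(G)$. With the chosen parameters, it must define the same order for every auxiliary order.

The first step of the proof gives a simple sufficient condition, valid for all graphs.

**Theorem 2.** *For every $c$, the class of all graphs satisfying $\mathrm{Sep}(G,k)\le2^{c(k+1)}$ for all $k$ is orderable.*

This growth rate is optimal, because an orderable class of graphs $K_{n,m}$ satisfies $m\le 2^{O(n)}$ [BC].

**Corollary 3.**

(a) *A VR-equational class is orderable if and only if it has SEP, and this is decidable. Thus Conjecture 4.25 of [BC] holds.*

(b) *A class excluding a topological minor is orderable if and only if it has SEP.*

(c) *Every subgraph-closed class that excludes no topological minor has a non-orderable subclass with SEP.*

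### Outline and conventions

The main work is (4)⇒(1). As in [BC], it suffices to order those subtrees of a normal spanning tree that have equal neighbourhoods (Section 3). Section 4 shows that formulas of bounded rank can identify a rigid labelled tree that is well connected to a given vertex set. Section 5 finds a well-connected portion of each subtree and covers the remainder by parts with small boundaries. Section 6 uses SYM to colour these portions rigidly.

"Bounded", "elementary" and $O(\cdot)$ refer to bounds that depend only on the class. "Definable" means definable by a formula of bounded size with boundedly many parameters. This suffices because finite unions of orderable classes are orderable [BC, Proposition 3.4].

## 2. Necessity

The implications (1)⇒(2)⇒(3) are immediate, since an auxiliary order permits counting modulo a constant.

**Proof of (3)⇒(4).** Fix $G$, its parameters and the defined order $<$. Every automorphism preserving the parameters preserves $<$, so the number of isolated vertices is bounded. Let $\psi(X,Y)$ express $\min X<\min Y$, and let $q$ be its quantifier rank.

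Let $\mathcal A=\{A_1,\dots,A_n\}$ be a packing. Let $I_A$ consist of the edges of $A$ and their ends outside $\partial A$. These sets are disjoint. Let $K$ be the set of all remaining vertices and edges, and fix a linear order on each $I_A$.

Let $t(A)$ be the rank-$q$ theory of $I_A\cup\partial A$, equipped with incidence, the parameters, a predicate for edges, the order on $I_A$, and a constant for each vertex of $\partial A$. There are at most $2^{g(|\partial A|)}$ such theories, for an elementary $g$.

Consider the group of pairs $(\pi,\sigma)$ in the definition of a symmetry. We may take $\sigma$ to be the identity outside $\bigcup_A\partial A$. This group acts on assignments of theories to parts, by permuting parts and renaming constants.

Suppose $(\pi,\sigma)$ fixes $t$. Then $\sigma$, extended by the identity on edges, is an automorphism of $K$ with its parameters. Let $\sqsubset$ list first $K$ and then $I_{A_1},\dots,I_{A_n}$. Let $\sqsubset'$ list the $\sigma$-image of that listing of $K$, and then $I_{\pi A_1},\dots,I_{\pi A_n}$. Combining the Ehrenfeucht–Fraïssé strategies on the parts with $\sigma$ on $K$ gives
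$$(G,\bar Z,\sqsubset,A_i,A_j)\equiv_q(G,\bar Z,\sqsubset',\pi A_i,\pi A_j).$$
By order-invariance, $\pi$ preserves the linear order that $\psi$ defines on $\mathcal A$. So $\pi$ is the identity.

Pairs with different $\pi$ therefore send $t$ to different assignments. Hence $\mathrm{sym}(\mathcal A)\le\prod_A2^{g(|\partial A|)}$. ∎

**Lemma 4.** *If $G$ has SYM($g$) and $g$ is increasing, then $\mathrm{Sep}(G,k)\le g(0)+2^{k+g(k)+2}$.*

*Proof.* Let $|S|\le k$. Take $n\ge2$ components of $G-S$ that have the same neighbourhood and are not isolated vertices of $G$. Their sets of incident edges form a packing with $n!\ge(n/4)^n$ symmetries. So $n\le2^{g(k)+2}$. There are at most $2^k$ possible neighbourhoods. ∎

## 3. Twins

The hypotheses of Theorem 1(4) and Theorem 2 bound the number of components and pass to components. Components can be named by parameters, so we now assume that $G$ is connected.

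Fix a normal spanning tree: a rooted spanning tree in which the ends of every edge of $G$ are comparable. We encode it by parameters and picture its root at the top. For a non-root vertex $v$, let

- $C_v$ be the set of descendants of $v$, including $v$;
- $B_v$ be the set of vertices outside $C_v$ with a neighbour in $C_v$;
- $E_v$ be the set of edges with an end in $C_v$.

The set $B_v$ is a chain of ancestors whose lowest element is the parent of $v$. Call $u,v$ *twins* if $B_u=B_v$. Twins are siblings.

As in [BC], **it suffices to order every twin class definably.** Other siblings can be compared lexicographically by their sets $B_v$. Preorder traversal then orders the vertices, and hence also the edges.

Choose a *primary* vertex in each twin class. Let $Q_v$ consist of $v$ and all vertices reached from $v$ by repeatedly moving to a primary child.

**Lemma 5.** (a) *Every vertex of $B_v$ has a neighbour in $Q_v$.*

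(b) *Fix $c$. In each twin class with neighbourhood $B$, choose at most $2^{c|B|}$ non-primary vertices. Then the chosen sets can be definably ordered, all simultaneously.*

*Proof.* (a) If $b\in B_v$ is not adjacent to $v$, then $b\in B_u$ for a child $u$ of $v$. Replace $u$ by its primary twin and use induction.

(b) An edge set $Y$ assigns to each non-primary $v$ the code
$$\{b\in B_v:\text{some edge of }Y\text{ joins }b\text{ to }Q_v\}.$$
The sets $Q_v$ of non-primary vertices are disjoint, and the edges relevant to $v$ have their lower end in $Q_v$. By (a), all codes can therefore be prescribed independently. With $c$ edge sets, give chosen twins different tuples of codes and compare these lexicographically. ∎

**Proof of Theorem 2.** A twin class with neighbourhood $B$ has at most $\mathrm{Sep}(G,|B|)\le2^{2c|B|}$ members. Put its primary vertex first and apply Lemma 5(b). ∎

**Proof of Corollary 3.** SEP is necessary in all cases.

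(a) For a VR-equational class, the set of pairs
$$(|S|,\ \text{number of components of }G-S)$$
is semilinear [CE, Theorem 7.42; BC, Section 4.3]. Under SEP, none of its linear constituents has a period $(0,b)$ with $b>0$. Hence $\mathrm{Sep}(G,k)=O(k+1)$, and Theorem 2 applies. SEP is decidable for these classes [BC, Section 4.3].

(b) Suppose $G$ contains no subdivision of $K_p$, where $p\ge2$. If $|B|\ge p$, fewer than $\binom p2$ components of $G-B$ have neighbourhood $B$. Consequently
$$\mathrm{Sep}(G,k)\le2^k\max\{p^2,\mathrm{Sep}(G,p)\},$$
and Theorem 2 applies.

(c) The class contains a subdivision $G_n$ of $K_{n,\exp_n(n)}$ for every $n\ge1$. After deleting $k<n$ vertices, the remaining branch vertices lie in one component. Every other component is a segment of a subdivided edge between two deleted vertices, so there are at most $1+k^2$ components. Thus $\{G_n:n\ge1\}$ has SEP, but with no elementary bound. ∎

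## 4. What bounded-rank types determine

Fix $G$, boundedly many parameters, and a vertex set $B$. We treat elements as singleton sets.

For a tuple $\bar X$ of sets, $\mathrm{tp}_0(\bar X)$ records the sets $X_i\cap B$. For any two sets among $\bar X$ and the parameters, it also records whether one is contained in the other and whether they contain incident elements. Put
$$\mathrm{tp}_{q+1}(\bar X)=\{\mathrm{tp}_q(\bar X,Y):Y\subseteq V(G)\cup E(G)\}.$$
These are the usual monadic types, with every vertex of $B$ named.

**Lemma 6.** *Fix $q$ and $n$. There is a formula that, given a chain $B$ of the spanning tree, defines a total preorder on $n$-tuples of sets whose ties are exactly the tuples of equal $q$-type.*

*Proof.* A 0-type is a bounded list of bits and subsets of $B$. Compare these lexicographically.

For the induction step, put $\bar X$ before $\bar X'$ if the least $q$-type in the symmetric difference of their $(q+1)$-types belongs to $\mathrm{tp}_{q+1}(\bar X)$. This can be expressed by quantifying over extensions of the two tuples and using the formula for $q$. ∎

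So it will suffice to give twins different types. The remaining arguments need only a uniform bound on the rank, not a uniform formula.

Call a function of a tuple *readable* if its value is determined by the tuple's $q$-type, for a bounded $q$. The decoding may depend arbitrarily on $G$ and $B$. We use four rules.

**(R1)** Definable properties, the set $X\cap B$, and types of bounded rank are readable.

**(R2)** Any function of any number of readable quantities with a common bound on $q$ is readable.

**(R3)** If a function $F(\bar X,Y)$ and a property $\Phi(\bar X,Y)$ are readable, so is $\{F(\bar X,Y):\Phi(\bar X,Y)\}$. In particular, we may quantify over sets, and we may substitute a set specified uniquely by a readable property.

**(R4)** Let a set $X_{\bar Y}$, together with some relations on it and families of its subsets, be definable from $\bar Y$. Suppose the types $\mathrm{tp}_q(\bar Y,x)$ for $x\in X_{\bar Y}$ are distinct. If $\bar Y'$ has the same type as $\bar Y$ at a sufficiently large bounded rank, then matching elements of equal $q$-type is an isomorphism $X_{\bar Y}\to X_{\bar Y'}$.

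The first three rules follow from the definition of types. For (R4), they show that distinctness is readable. So are the set of realised types and the relations and families written in terms of those types.

Let $\tau(X)$ be the number of $q$-types of subsets of $X$. Call a set $\Omega$ *rich* if, for some bounded $q$ and $h$,
$$|X|\le\exp_h(\tau(X))\qquad\text{for all }X\subseteq\Omega.$$
Bounded cardinalities are definable. By increasing $q$, we may therefore assume $\tau(X)>|X|$ for all $X$ up to any given bounded size. Adding parameters preserves readability and richness.

### Chains

**Lemma 7.** *Let $X$ be a rich chain of a definable partial order. For a bounded $q$, the types $\mathrm{tp}_q(X,x)$ with $x\in X$ are distinct.*

*Proof.* In this proof, $\tau(I)$ counts the $q$-types of $n$-tuples of subsets of $I$. We first increase $q$ and $n$ boundedly often to obtain
$$\tau(I)\ge|I|\qquad\text{for all }I\subseteq X.\tag{1}$$

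Suppose $|J|\le\phi(\tau(J))$ for all $J\subseteq X$, where $\phi$ is increasing and $\phi(t)\ge t$. Split a nonempty $I\subseteq X$ into $r=\lfloor\sqrt{|I|}\rfloor$ intervals of size at least $r$. Let $t$ be the minimum of $r$ and the values of $\tau$ on these intervals. Then $r\le\phi(t)$.

In the first $t$ intervals, greedily choose tuples of distinct types, and let $\bar Y$ be their componentwise union. Let $K$ be the set of first elements of all the intervals. Let $K'\subseteq K$ select any subset of the first $t$ intervals. The set of types of the selected tuples is readable from $(I,K,K',\bar Y)$. For larger $q,n$, the new count $\tau'$ therefore satisfies $\tau'(I)\ge2^t$. Hence
$$|I|\le4\,\phi(\log\tau'(I))^2.$$

Start with $\phi=\exp_h$. After $h$ rounds the bound is polynomial, and after one more it is polylogarithmic. This proves (1) except for sets of bounded size, which we handle by increasing $q$.

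The function $\tau$ is readable and monotone. For $x\in X$, split $\{u\in X:u\le x\}$ greedily into intervals $J_1,\dots,J_r$. Here $J_i$ is the shortest nonempty initial segment of the current remainder $R_i$ with $\tau(J_i)=\tau(R_i)$. The sequence
$$\nu(x)=(\tau(J_1),\dots,\tau(J_r))$$
is nonincreasing. It determines $x$, because the intervals can be recovered successively as shortest initial segments with the prescribed values.

It remains to read $\nu(x)$ from $(X,x)$. The set of first elements of the intervals is specified by a readable property. Suppose a value $t$ occurs $a$ times, first at index $i$. By (1), $a\le|R_i|\le t$. Each of these $a$ intervals realises $t$ types, so they can be given tuples of distinct types.

Thus $a$ is the maximum, over $\bar Y$, of the number of different types of $\bar Y\cap J_j$ with $\tau(J_j)=t$. All multiplicities are readable, and hence so is $\nu(x)$. ∎

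### Trees

For a rooted forest $F$, let $F_u$ be the subtree at $u$, and let $d_F(u)$ be the number of children of $u$. A labelling is *rigid* if distinct siblings have non-isomorphic labelled subtrees. Call $F$ *tame* if, for a bounded $c$ and all $n$, every node has at most $2^{cn^c}$ children whose subtrees have at most $n$ nodes.

**Lemma 8.** *Let $T$ be a definable tame rooted tree with a rich node set and a readable rigid labelling. After adding boundedly many parameters, all nodes have distinct types of bounded rank.*

The number of labels need not be bounded.

*Proof.* By Lemma 7, the number of ancestors of a node is readable: count their types. Hence the sequence of values of any readable function along a downward path is readable from the ends of the path.

**Step 1: thinning.** Put $\theta(d)=\lceil\log(d+1)\rceil$. We show that every tame forest $F$ has a tame spanning subforest $F'$ such that $d_{F'}(u)=\theta(d_F(u))$ and $F'$ has a rigid colouring with boundedly many colours.

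At each node $u$, keep the edges to the $\theta(d_F(u))$ children with the largest subtrees. Call one largest kept child *heavy*, as in the heavy-path method of Sleator and Tarjan [ST]. Let $Z_v$ be the set of $F'$-children of the nodes on the path that starts at $v$ and follows heavy children. Multiplying the inequalities $|F_u|\le2^{\theta(d_F(u))}|F_{\text{heavy child of }u}|$ along this path gives
$$|F_v|\le2^{|Z_v|}.$$

If $v$ is kept among $d$ children, at least $d-\theta(d)+1\ge d/2$ of them have subtrees no larger than $F_v$. Tameness gives
$$\theta(d)\le2+c|F_v|^c\le2^{c'(|Z_v|+1)}\tag{2}$$
for a bounded integer $c'$. Since $|F'_v|\ge|Z_v|+1$, the forest $F'$ is tame.

Give every node a flag saying whether it is heavy, and two colours $a,b$, each from a set of size $2^{c'}$. Let $a$ be constant on heavy nodes. Process the non-heavy children $v$ in $F'$ from the bottom up, choosing $a(v)$ and $b|_{Z_v}$. These sets $Z_v$ are disjoint. We make the subtrees of non-heavy siblings non-isomorphic even when $b$ is ignored at their roots.

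By induction, an isomorphism between two resulting colourings of $F'_v$ fixes the heavy path and every node of $Z_v$. So the $2^{c'(|Z_v|+1)}$ choices give non-isomorphic trees. By (2), one of them differs from all previously processed siblings. Assign any remaining colours arbitrarily.

**Step 2: distinguishing siblings.** Let $F$ be a definable spanning subforest of $T$ with a readable rigid labelling. Write $\mathrm{Ch}(u)$ for the set of children of $u$ in $T$. Suppose that, for every $u$, the subsets of $\mathrm{Ch}(u)$ realise more than $d_F(u)$ types of some fixed bounded rank. We show that, with one more parameter, siblings in $F$ have distinct types.

Fix any order on types. Let $\rho(u,Y)$ be the position, counted from 0, of the type of $Y\cap\mathrm{Ch}(u)$ among the types of subsets of $\mathrm{Ch}(u)$. This function is readable. The sets $\mathrm{Ch}(u)$ are disjoint, so one set $Y$ can prescribe all values $\rho(u,Y)\in\{0,\dots,d_F(u)\}$ simultaneously. In particular, one parameter makes $d_F$ readable. Add $d_F$ to the labels.

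Write $v\to u$ if some label-preserving map $F_v\to F_u$ sends root to root and children to children. Every such map is an isomorphism. Indeed, by induction it is an isomorphism on each child subtree. Rigidity makes it injective on the children, and equality of degrees makes it surjective.

Fix $v$, and number the children of each node of $F_v$, starting from 1. Say that $Y$ *fails at $u$* if there are downward paths $u=u_0,\dots,u_t$ and $v=v_0,\dots,v_t$ in $F$ such that

- $u_i$ and $v_i$ have the same label for all $i\le t$;
- $v_{i+1}$ is child number $\rho(u_i,Y)$ of $v_i$ for all $i<t$;
- $v_t$ has no child with number $\rho(u_t,Y)$.

If $v\to u$, then every $Y$ fails: follow the map downwards until the third condition holds.

If $v\not\to u$, construct $Y$ from the top down, starting with the pair $(v,u)$. Stop at pairs with different labels. At a pair $(v',u')$ with equal labels and $v'\not\to u'$, some child $v''$ of $v'$ maps to no child of $u'$. Let $\rho(u',Y)$ be its number, which is at most $d_F(v')=d_F(u')$. Continue with $(v'',u'')$ for every child $u''$ of $u'$. Each $u'$ occurs in at most one pair, so these choices are consistent. The resulting $Y$ does not fail.

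Failure depends only on the sequences of labels and $\rho$-values along downward paths from $u$. Hence "$v\to u$" is a readable property of $u$, with rank independent of $v$. It holds at $v$ and, by rigidity, at no other sibling of $v$.

**Step 3: iteration.** Let $h$ witness richness. Use Step 1 to obtain forests $F^0=T,F^1,\dots,F^{h+1}$. Add these forests and their rigid colourings as parameters.

For all large $d$ we have $\exp_h(\theta^{h+1}(d))<d$, where $\theta^{h+1}$ is the iterate. So the hypothesis of Step 2 holds for $F^{h+1}$. Bounded degrees are handled by increasing the rank.

If siblings in $F^j$ have distinct types and $j\ge1$, then the subsets of $\mathrm{Ch}(u)$ realise at least
$$2^{d_{F^j}(u)}>d_{F^{j-1}}(u)$$
types. Thus Step 2 applies to $F^{j-1}$. After $h+2$ applications, siblings in $T$ have distinct types. Every node is then identified by the readable sequence of types along its path from the root. ∎

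## 5. The visible portion of a subtree

Assume that $G$ has SYM($g$). We may take $g$ to be elementary, integer-valued and strictly increasing, with $g(k)\ge k+1$. Put
$$\gamma(k)=2^kg(k),\qquad f(k)=32^{k+1}\gamma(k).$$

### 5.1 Weights and marking

We define a weight $s(v)$ for every non-root vertex, from the bottom up.

Once the weights in a twin class with neighbourhood $B$ are known, its $|B|+1$ heaviest members are called *leaders*. If the class is smaller, all its members are leaders. Choose a heaviest leader as the primary vertex. The remaining members are *followers*.

Let $P_v$ consist of $v$ and all vertices reached from it by repeatedly moving to a child that is a leader. This set is connected in $G$. By Lemma 5(a), every vertex of $B_v$ has a neighbour in $P_v$.

The *items* of $v$ are of two kinds:

- each edge with lower end in $P_v$, with weight 1 and its two ends as *attachments*;
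- each follower $z$ with parent in $P_v$, with weight $s(z)$ and attachment set $B_z$.

The edge items and the sets $E_z$ of the follower items partition $E_v$.

Let $H_v$ be the graph on $P_v\cup B_v$ obtained by making the attachments of each item a clique. A *zone* of $v$ is a nonempty set $R\subseteq P_v$ that is connected in $H_v$. Its *order* is $|N(R)|$, where $N$ denotes the outer neighbourhood in $H_v$. An item and a zone *meet* if the zone contains an attachment of the item.

An item is *light* if its weight is at most $f(k)/4$ whenever it meets a zone of order $k$. All edge items are light. Given a set $M$ of light items, the *load* of a zone is the total weight of the members of $M$ that meet it. Call $M$ *feasible* if every zone of order $k$ has load at most $f(k)$.

Choose a feasible set $M_v$ of maximum weight, and let $s(v)$ be that weight. A single edge is feasible, and the zone $P_v$ meets every item. Therefore
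$$1\le s(v)\le f(|B_v|).\tag{3}$$
A zone of order $k$ is *loaded* if its load under $M_v$ exceeds $f(k)/4$.

**Lemma 9.** *Every item of $v$ outside $M_v$ meets a loaded zone.*

*Proof.* A light item outside $M_v$ cannot be added. So it meets a zone of some order $k$ with load above $3f(k)/4$.

Suppose some non-light item meets no loaded zone. Choose such a follower $z$ as deep in the spanning tree as possible. Let $k$ be the least order of a zone meeting $z$, so that $s(z)>f(k)/4$.

Let $\ell$ be the primary twin of $z$. The items of $v$ meeting $P_\ell$ are exactly the items of $\ell$, and $N(P_\ell)=B_z$. Hence:

(†) *A zone meeting an item of $\ell$ either meets $z$, or is a zone of $\ell$ with the same order.*

Add $P_\ell$ to a zone of order $k$ meeting $z$. The resulting zone $R_0$ has order at most $k$, hence exactly $k$. It is not loaded, so the items of $\ell$ in $M_v$ have total weight at most $f(k)/4$. By (†), every loaded zone meeting an item of $\ell$ is therefore a zone of $\ell$ of order less than $k$.

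Every $I\in M_\ell$ has weight at most $f(k)/4$. Otherwise $I$, which meets $R_0$, would be a non-light item of $v$ deeper than $z$. It would then meet a loaded zone, and so a zone of $\ell$ of order less than $k$. This contradicts its lightness for $\ell$.

Since $s(\ell)\ge s(z)>f(k)/4$, some $M'\subseteq M_\ell$ has weight in $(f(k)/4,f(k)/2]$. By (†), its members are light for $v$.

Replace the items of $\ell$ in $M_v$ by $M'$. Zones of $\ell$ respect their bounds because $M'\subseteq M_\ell$. A zone meeting $z$ has order $j\ge k$ and new load at most $f(j)/4+f(k)/2\le f(j)$. All other loads are unchanged. We have found a heavier feasible set, a contradiction. ∎

From now on we use $M_x$ only for followers $x$, and call its members *marked*. The sets $P_x$ of distinct followers are disjoint. Thus each edge or follower is an item of at most one follower.

Let $\mathrm{Vis}(y)$ consist of the follower $y$ and all followers reached from it by repeatedly passing to a marked item. Then $s(y)$ is the total number of marked edges of the followers in $\mathrm{Vis}(y)$.

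### 5.2 Covering the unmarked items

Identify a set $A$ of items of a follower $x$ with the corresponding subset of $E_x$. Then $\partial A$ consists of those attachments of $A$ that lie in $B_x$ or are attachments of an item outside $A$. Its other attachments are called *interior*.

Choose a family of item sets that covers all unmarked items of $x$ and minimises the cost
$$\beta(x)=\sum_A\gamma(|\partial A|).$$
Subject to this, minimise $\sum_A|A|$. Call the members *blobs*. They are disjoint. Indeed, the inequality
$$|\partial(A\setminus A')|+|\partial(A'\setminus A)|\le|\partial A|+|\partial A'|$$
holds vertex by vertex, so one of two overlapping blobs could be shrunk without raising the cost.

We use a standard bound on Marx's important separators [M]. An inclusion-minimal $u$–$t$ vertex separator is *important* if no separator of at most the same size leaves a component of $u$ that properly contains the one it leaves. There are at most $4^k$ important $u$–$t$ separators of size at most $k$ [CLL; MR, Section 3].

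**Lemma 10.** (a) *For every follower $y$, we have $\sum_{x\in\mathrm{Vis}(y)}\beta(x)\le s(y)$.*

(b) *A zone of $x$ of order $k$ contains at most $\gamma(k)+k^2$ boundary vertices of blobs of $x$.*

*Proof.* (a) Call a zone *important* if every zone properly containing it has larger order. Add to $H_x$ a vertex $t$ adjacent to $B_x$. If an important zone $R$ contains $u$, then $N(R)$ is an important $u$–$t$ separator, and it determines $R$.

A zone of order $k$ that meets an item contains all but at most $k$ of its attachments. Hence an item meets at most $(k+1)4^k$ important zones of order $k$.

Every loaded zone lies in an important zone of no larger order, which is also loaded. The set of items meeting a zone $R$ has its boundary in $N(R)$. By Lemma 9, $\beta(x)$ is therefore at most the sum of $\gamma(|N(R)|)$ over the important loaded zones $R$ of $x$.

Distribute the cost of each such zone equally over the marked edges counted by its load. For a zone of order $k$, each edge receives at most $4\gamma(k)/f(k)$.

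For fixed $k$, an edge is charged by the zones of at most one follower. Indeed, if $x$ charges it, then $s(x)>f(k)/4$. For any higher follower, a marked item counting that edge has weight at least $s(x)$. Being light, this item meets no zone of order $k$.

Each of the $s(y)$ edges thus receives at most
$$\sum_{k\ge0}(k+1)4^{k+1}\frac{\gamma(k)}{f(k)}=\sum_{k\ge0}\frac{k+1}{8^{k+1}}<1.$$

(b) Let $R$ be the zone and $X$ the set of items meeting it. For any blob $A$,
$$\partial(A\cup X)\subseteq(\partial A\setminus R)\cup N(R).$$
Minimality of the cost gives $|\partial A\cap R|\le k$. At most $k$ blobs have an interior vertex in $N(R)$, and together they contribute at most $k^2$ vertices.

Every other blob satisfies $\partial(A\setminus X)\subseteq\partial A\setminus R$. Replace each of these by $A\setminus X$, and add $X$ to the family. The cost changes by at most $\gamma(k)-\sum|\partial A\cap R|$, where the sum is over the replaced blobs. This change is nonnegative, which proves the claim. ∎

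### 5.3 Sketches

A follower item of $x$ is *open* if it lies in no blob. Open items are marked. Let $U_x$ be $P_x\cup B_x$ with the interior vertices of the blobs of $x$ removed.

Consider the edges of $E_x$ that lie in no $E_z$ with $z$ an open item of $x$. Split them into *bridges*, using the equivalence relation generated by sharing an end outside $U_x$. The *feet* of a bridge are its vertices in $U_x$. Let $\mathcal F_x$ be the family of foot sets.

For $D\in\mathcal F_x$, let $A(x,D)$ be the union of the bridges with foot set $D$. Then $\partial A(x,D)\subseteq D$. Put
$$\omega(x)=\sum_{D\in\mathcal F_x}g(|D|).$$

A bridge is either a single marked edge, or lies in a blob $A$ and has its feet in $\partial A$. Hence $\omega(x)$ is at most $\beta(x)$ plus $g(2)$ times the number of marked edges of $x$. Every vertex of $U_x$ is an end of an edge item, and so is a foot. With Lemma 10(a), we obtain
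$$1\le|B_x|\le|U_x|\le\omega(x),\qquad\sum_{x\in\mathrm{Vis}(y)}\omega(x)=O(s(y)).\tag{4}$$

Let $\mathrm{Op}(y)\subseteq\mathrm{Vis}(y)$ consist of $y$ and the followers reached from it through open items only. The *sketch* of $y$ consists of the parts $A(x,D)$ with $x\in\mathrm{Op}(y)$, together with their foot sets. These parts partition $E_y$.

A foot belongs to the boundary of its part exactly when it lies in $B_y$ or is also a foot of another part. Thus an isomorphism between the multi-hypergraphs of foot sets that fixes $B_y$ preserves boundaries.

### 5.4 Richness

Let $L_x\subseteq P_x\cup B_x$ consist of $U_x$, the vertex $x$, the attachments of the marked items of $x$, and the primary twins of its marked followers. Put
$$\Omega_y=\bigcup_{x\in\mathrm{Vis}(y)}L_x.$$
By (4), $|\Omega_y|=O(s(y))$.

Every zone $R$ of $x$ of order $k$ satisfies
$$|L_x\cap R|=O(f(k)).\tag{5}$$
To see this, note that each vertex of $U_x$ is a boundary vertex of a blob or an attachment of a marked item. Lemma 10(b) bounds the first kind. The marked items meeting $R$ have total weight at most $f(k)$, so by (4) they have $O(f(k))$ attachments and primary twins. Finally, suppose $R$ contains the primary twin $\ell$ of a follower that does not meet $R$. Then $R\subseteq P_\ell$, so $\ell$ is the unique top vertex of $R$.

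**Lemma 11.** *If $X\subseteq\Omega_y$ and a set $W$ of $k$ vertices meets every $X$–$B_y$ path in $G$, then $|X|$ is bounded by an elementary function of $k$.*

*Proof.* Let $R$ be the set of vertices of $C_y\setminus W$ with no path to $B_y$ in $G-W$. Then $X\subseteq R\cup W$ and $N_G(R)\subseteq W$. Each $P_t$ is connected and has a neighbour of every vertex of $B_t$. Hence:

(i) *If $P_t$ avoids $W$ and $P_t\cup B_t$ meets $R$, then $B_t\subseteq R\cup W$.*

Obtain $W'$ from $W$ by adding $B_z$ for every follower $z$ with $|B_z|\le k$ and $P_z\cap W\ne\emptyset$. Then $|W'|\le k':=k+k^2$. Put $R'=R\setminus W'$. We claim:

(ii) *If $z$ is a follower and $B_z$ meets $R'$, then $B_z\subseteq R\cup W$.*

If $|B_z|\le k$, then $P_z$ avoids $W$ by the definition of $W'$. Otherwise $z$ has more than $k$ leader twins $t$, and one of their disjoint sets $P_t$ avoids $W$. In both cases (i) applies.

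Call a follower $z$ *enclosed* if $B_z\subseteq R\cup W'$. If $y$ is enclosed, then $B_y\subseteq W'$, and (3) gives $|X|=O(f(k'))$. So assume that $y$ is not enclosed.

Every vertex of $X\cap R'$ belongs to $L_x\cap P_x$ for some $x\in\mathrm{Vis}(y)$. Following marked items from $y$ towards that follower shows that the vertex lies in a set of one of two forms:

- $L_x\cap P_x$, where $x\in\mathrm{Vis}(y)$ is not enclosed;
- $\Omega_z$, where $z$ is an enclosed marked item of such an $x$.

In both cases $P_x$ meets $R\cup W'$, either at the vertex itself or at the parent of $z$. By (i), $P_x$ then meets $W'$. So at most $k'$ followers $x$ occur.

Fix one of them. By (ii), $B_x$ avoids $R'$, and the components of $H_x[R'\cap P_x]$ are zones with neighbourhoods in $W'$. By (5), each contains $O(f(k'))$ vertices of $L_x$. By feasibility, the sets $\Omega_z$ of the marked followers meeting it also have total size $O(f(k'))$.

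An enclosed item $z$ that meets none of these zones has $B_z\subseteq W'$. So $|\Omega_z|=O(f(k'))$ by (3).

These zones and these remaining followers lie in distinct components of $G-(W'\cap(P_x\cup B_x))$. Their number is thus at most $\mathrm{Sep}(G,k')$. Altogether,
$$|X|\le k'+O\bigl(k'\,\mathrm{Sep}(G,k')\,f(k')\bigr).$$
This bound is elementary by Lemma 4. ∎

**Corollary 12.** *For $B=B_y$, the set consisting of $\Omega_y$ and the edges of $G[\Omega_y]$ is rich.*

*Proof.* For a subset $X$, let $V(X)$ consist of its vertices and the ends of its edges. Let $r(X)$ be the maximum number of disjoint $V(X)$–$B$ paths.

The existence of disjoint paths from $V(X)$ onto a given $Y\subseteq B$ is definable, and $Y$ is readable. So $r$ is readable. Adding one element raises $r$ by at most 2, whence $r(X)\le2\tau(X)$. By Menger's theorem and Lemma 11, $|X|\le|V(X)|^2$ is elementarily bounded in $r(X)$. ∎

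## 6. Proof of (4)⇒(1)

Take as parameters the leaders, the primary vertices, the marked items, the open items and the interior vertices of blobs. Then $P_x,U_x,\mathcal F_x$ and $L_x$ are definable from the follower $x$.

Lemma 5(b) orders the leaders in each twin class, and hence all leader children of each vertex. Lexicographic comparison now gives a definable partial order $\le$ on vertices. It extends the ancestor order, and every set $B_x\cup P_x$ is a chain in it.

### A labelled forest

Define a forest $T$ as follows. Below each follower $x$, hang a path listing, in a definable order, its marked edges and the primary twins of its marked followers. Make each marked follower a child of its primary twin.

This forest is definable, and its roots are the unmarked followers. The followers in $T_y$ are exactly those in $\mathrm{Vis}(y)$, and $|T_y|\ge s(y)$. By Corollary 12, the node set of $T_y$ is rich for $B=B_y$.

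Label the three kinds of nodes from disjoint alphabets.

- The label of a follower $x$ records whether it is marked, whether it is open, and the isomorphism type of $(L_x,\le,B_x,U_x,\mathcal F_x)$.
- The label of a primary vertex $\ell$ on the path of $x$ records the positions of $B_\ell$ in $L_x$.
- All edges have the same label.

For $B=B_y$, Lemma 7 and (R4) show that a node with the same type as a node of $T_y$, at sufficiently large bounded rank, has the same label.

### The forest is tame

Consider follower twins $z$ with neighbourhood $B$ and $|T_z|\le n$. By (4), each of their sketches has $O(n)$ parts, $O(n)$ feet and total $g$-weight $O(n)$. So there are $2^{O(n^2)}$ such sketches, up to isomorphisms of their foot hypergraphs that fix $B$ pointwise.

If $r$ of the twins have isomorphic sketches, the union of these sketches is a packing with at least $r!$ symmetries. SYM gives $r!\le2^{O(nr)}$, so $r\le2^{O(n)}$.

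The children of a node of $T$ are follower twins, apart from at most one child. Hence $T$ is tame.

### Bounding multiplicities

Call follower twins *similar* if their labelled subtrees in $T$ are isomorphic. Let $m(x)$ be the size of the similarity class of $x$. Put $m(u)=1$ for the other nodes of $T$. We claim that, for a bounded integer $K$,
$$\prod_{u\in T_y}m(u)\le K^{|T_y|}\qquad\text{for every follower }y.\tag{6}$$

Let $Y$ be the similarity class of $y$. Put $Z=\bigcup_{z\in Y}\mathrm{Op}(z)$, and let $\mathcal A$ be the union of the sketches of the members of $Y$. Since labels record openness, $Z$ is a union of similarity classes.

Let $\alpha$ be an automorphism of the labelled forest $\bigcup_{z\in Y}T_z$. For $x\in Z$, the order-preserving bijection $L_x\to L_{\alpha x}$ respects $B_x,U_x$ and $\mathcal F_x$. If $x\in Y$, it fixes $B_y$ pointwise. If $z$ is an open item of $x$, the label of its primary twin ensures that the bijections for $x$ and $z$ agree on $B_z\subseteq U_x$.

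The restrictions to the sets $U_x$ therefore combine into a vertex permutation $\sigma$. It moves only vertices of $\bigcup_{z\in Y}C_z$, all of whose edges belong to $\bigcup\mathcal A$. Thus
$$A(x,D)\mapsto A(\alpha x,\sigma D)$$
is a symmetry of $\mathcal A$. Every $x$ has at least one part, so different permutations of $Z$ give different symmetries.

Similar subtrees can be permuted independently at every level. The number of induced permutations of $Z$ is therefore the product of $n!$ over its similarity classes, where $n$ is the class size. This is at least $\prod_{x\in Z}(m(x)/4)$. Applying SYM and dividing by $|Y|$ gives
$$\sum_{x\in\mathrm{Op}(y)}\log m(x)\le\sum_{x\in\mathrm{Op}(y)}(\omega(x)+2).$$

The set $\mathrm{Vis}(y)$ is partitioned by the sets $\mathrm{Op}(x)$, where $x$ is $y$ or a non-open member of $\mathrm{Vis}(y)$. Sum the last inequality over this partition and use (4). We obtain $\sum_{u\in T_y}\log m(u)=O(s(y))$, which proves (6).

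### A rigid colouring

We use the standard recursion for counting distinguishing colourings of trees (see [ACD]). Let $a(u)$ count, up to isomorphism, the $K$-colourings that make the labelled tree $T_u$ rigid. We prove by induction that
$$a(u)\ge \frac{m(u)\,K^{|T_u|}}{\prod_{x\in T_u}m(x)}.\tag{7}$$
For followers, (6) and (7) give $a(u)\ge m(u)$. This also holds for the other nodes, since (7) makes $a(u)$ a positive integer.

Group the children of $u$ by the isomorphism type of their labelled subtrees. A group of $n$ children with representative $v$ has $n\le m(v)\le a(v)$. It can be coloured rigidly in
$$\binom{a(v)}n\ge\left(\frac{a(v)}{m(v)}\right)^n$$
ways. Hence $a(u)\ge K\prod_{v\text{ child of }u}a(v)/m(v)$, which gives (7).

Choose a rigid colouring of each tree of $T$, using non-isomorphic colourings for similar roots. Add the colours to the parameters and to the labels.

Now **distinct follower twins have non-isomorphic labelled trees.** Two marked twins are siblings in $T$. Two unmarked twins are roots. A marked and an unmarked twin have different labels.

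### Defining the order

Let $y\ne y'$ be follower twins, and take $B=B_y$. The tree $T_y$ is definable from $y$ and satisfies the hypotheses of Lemma 8. So there is a bounded tuple $\bar Y$ such that the nodes of $T_y$ have distinct bounded-rank types over $(y,\bar Y)$.

Suppose $y$ and $y'$ have the same $q$-type, for a sufficiently large bounded $q$. Then some $\bar Y'$ makes $(y',\bar Y')$ equivalent to $(y,\bar Y)$ at the rank required by (R4). That rule gives an isomorphism $T_y\to T_{y'}$ matching nodes of equal type. It therefore preserves labels and colours, a contradiction.

Thus, for one bounded $q$, the followers in each twin class have distinct $q$-types relative to their common neighbourhood. This neighbourhood is a chain definable from any of them, so Lemma 6 orders them by a single formula. Place the leaders before the followers. Every twin class is now definably ordered, and by Section 3 so is $G$. This proves Theorem 1. ∎
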